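\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ov}{\overline}
\newcommand{\Db}{\overline D}
\newcommand{\Fb}{\overline F}
\newcommand{\fb}{\overline f}
\newcommand{\nb}{\overline\nabla}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\newcommand{\cN}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{\bf Recursion operators of the N=4 supersymmetric unconstrained
matrix GNLS hierarchies, and the maximality of N=4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Matrix GNLS hierarchies with local flows on unconstrained $N=4$
superfields are constructed. They reduce to polynomial $N=3$ hierarchies
and to the $N=2$ unconstrained $(k|n,m)$--MGNLS hierarchies. A loop
superalgebra of symmetries and a recursion operator are obtained, and the
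operator is proved to be hereditary and unique. The value $N=4$ is shown
to be maximal: a nondegenerate system of NLS type which is defined for
matrices of all sizes and has one local higher flow admits at most four
local supersymmetries.
\end{abstract}

\section{Introduction}

Sorin and Kersten \cite{sk} associated with the operator
$\partial+FD\Db\partial^{-1}\Fb$ a family of matrix Generalized Nonlinear
Schr\"odinger hierarchies, the $(k|n,m)$--MGNLS hierarchies, whose fields
are {\it unconstrained} $N=2$ superfields. Among their reductions are the
chiral matrix GNLS hierarchies \cite{bks}, the bosonic matrix NLS
equations \cite{fk} and the $N=2$ $\alpha=1$ KdV hierarchy. Delduc and
Sorin \cite{ds} applied the dressing method of \cite{agnpz} to them and
obtained recursion relations and a loop superalgebra of symmetries. The
locality and supersymmetry of the resulting flows, and their agreement
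with the flows of \cite{sk}, were left partly open in \cite{ds}. They were
proved by Delduc, Lechtenfeld and Sorin \cite{dls}.

The superalgebra of \cite{ds} contains more square roots of the
translation than $N=2$ supersymmetry requires, but its flows are in
general nonlocal. This raises the question of how many supersymmetries
such a hierarchy can carry {\it locally}. A Lax operator is known for the
$N=3$ KdV equation \cite{kpp}. Local $N=4$ supersymmetry occurs in the
Toda chain (KdV) hierarchy \cite{di,dgs,ds4}, which is built on
constrained superfields, and matrix versions of it are proposed in
\cite{dgs,gr}. We know of no $N=4$ counterpart of the unconstrained MGNLS
hierarchies, and of no obstruction to larger $N$.

In this letter we answer the question for hierarchies defined for matrices
of all sizes. We construct local hierarchies on unconstrained $N=4$
superfields, together with their symmetries and their recursion operator.
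The hierarchies and the recursion operator of \cite{ds,dls} are recovered
by reduction. The operator is shown to be hereditary and to be determined
by the flows, which was not established in those papers for $N=2$. We then
prove that $N\geq5$ is impossible for nondegenerate systems. This last
proof assumes neither a Lax pair nor any particular supermultiplet.

The Lax pair is given in Section 2.1 and its reductions in Section 2.2.
Sections 2.3 and 2.4 treat the symmetries and the recursion operator.
Section 2.5 contains the bound on $N$, and Section 3 collects the results
and the remaining questions.

\section{The $N=4$ unconstrained MGNLS hierarchies}

\subsection{Pseudo--differential Lax pair representation}

We work over $\C$ in the superspace $(z,\theta,\ov\theta,\eta,\ov\eta)$,
with $\partial=\partial_z$ and
\begin{equation}
D=\partial_\theta-\tfrac12\ov\theta\partial,\quad
\Db=\partial_{\ov\theta}-\tfrac12\theta\partial,\quad
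\nabla=\partial_\eta-\tfrac12\ov\eta\partial,\quad
\nb=\partial_{\ov\eta}-\tfrac12\eta\partial .
\end{equation}
The only nonzero anticommutators are
$\{D,\Db\}=\{\nabla,\nb\}=-\partial$. The fields $F$ and $\Fb$ are even
supermatrices of sizes $k\times l$ and $l\times k$, with arbitrarily graded
indices. Their entries are unconstrained $N=4$ superfields. An odd
derivative acting on a supermatrix includes the parity sign of the row
index, so that it obeys the graded Leibniz rule.

Our pseudo--differential operators contain only the first pair of odd
derivatives,
\begin{equation}
O=\sum_{j\leq j_0}(a_j+b_jD+c_j\Db+d_jD\Db)\,\partial^j .
\end{equation}
The symbols $\nabla O$, $\nb O$ and $O'$ mean that $\nabla$, $\nb$ or
$\partial$ is applied to the coefficients. Following \cite{dls}, let $O_+$
and $O_-$ be the parts with $j\geq0$ and $j<0$. A product of two of the
monomials $1,D,\Db,D\Db$ contains at most one power of $\partial$. Hence
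the operators with $O_+=0$ form an algebra, which we call $\cN$.

A differential operator $A$ acts on a superfield $u$ from both sides. We
define $A\la u$ by requiring that $Au-A\la u$ be a sum of operators ending
with a derivative. We define $u\ra A$ by requiring that $uA-u\ra A$ be a
sum of operators beginning with one. Thus $u\ra\partial=-u'$ and
$u\ra D\Db=-(\Db Du)$. The operator $\Pi=D\Db\partial^{-1}$ satisfies
\begin{equation}
D\Pi=\Pi\Db=0,\qquad \Db\Pi=-\Db,\qquad \Pi D=-D ,
\label{pi}
\end{equation}
and therefore \cite{dls}
\begin{equation}
(Au\Pi v)_-=(A\la u)\Pi v,\qquad (u\Pi vA)_-=u\Pi(v\ra A).
\label{proj}
\end{equation}

The basic object of the construction is
\begin{equation}
T=1+F\Pi\Fb .
\end{equation}
We assume that $h=(1-\Fb F)^{-1}$ exists. An expression is called
{\it local} if it is a polynomial in $h$, $F$, $\Fb$ and their covariant
derivatives. Assign order $1$ to $\partial$ and order $\frac12$ to
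$D,\Db$. Since $\Pi^2=-\Pi$, the product of $T$ and $1-Fh\Pi\Fb$, taken in
either order, differs from $1$ by an element of $\cN$ of negative order. A
geometric series then gives $T^{-1}\in1+\cN$, with local coefficients.

We treat $T$ in the way the prepotential $e^V$ is treated in
supersymmetric gauge theory \cite{fz}, and define two Lax operators
\begin{equation}
L=\partial-\nabla\bigl(T^{-1}\nb T\bigr),\qquad
\ov L=\partial+\nb\bigl((\nabla T)T^{-1}\bigr).
\label{lax}
\end{equation}
Clearly $\nabla L=0$ and $\nb\,\ov L=0$. Using
$\nabla\nb T=-T'-\nb\nabla T$ we also find
\begin{equation}
TLT^{-1}=\partial+(\nb\nabla T)T^{-1}+(\nabla T)T^{-1}(\nb T)T^{-1}=\ov L .
\label{conj}
\end{equation}
Put $A_p=(L^p)_+$ and $\ov A_p=(\ov L^{\,p})_+$ for $p\geq0$. Our first
result is the following.

\medskip\noindent
{\it The local $N=4$ supersymmetric flows
\begin{equation}
\partial_{t_p}F=\ov A_p\la F,\qquad \partial_{t_p}\Fb=-\Fb\ra A_p
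\label{flows}
\end{equation}
commute with one another and satisfy $\partial_{t_p}L=[A_p,L]$,
$\partial_{t_p}\ov L=[\ov A_p,\ov L]$.}
\medskip

Locality and supersymmetry are manifest. By \eqref{conj},
\[
\ov A_pT-TA_p=T(L^p)_--(\ov L^{\,p})_-T\in\cN .
\]
This operator is thus equal to its negative part, which by \eqref{proj}
and \eqref{flows} is $\partial_{t_p}T$. Hence
\begin{equation}
\partial_{t_p}T=\ov A_pT-TA_p .
\label{Tflow}
\end{equation}
Since $\nb\,\ov A_p=0$, the operator $\Gamma=T^{-1}\nb T$ obeys
$\partial_{t_p}\Gamma=[A_p,\Gamma]-\nb A_p$. Since $\nabla A_p=0$, it
follows that
\[
\partial_{t_p}L=-[A_p,\nabla\Gamma]-A_p'=[A_p,L].
\]
The equation for $\ov L$ follows from \eqref{conj} and \eqref{Tflow}.
Finally,
\[
\partial_{t_p}A_q-\partial_{t_q}A_p-[A_p,A_q]=-[(L^p)_-,(L^q)_-]_+=0,
\]
and the same holds for $\ov A_p$. Applied to $\Fb$ and $F$, these two
identities say that the flows commute.

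To write the flows explicitly we put $\rho(O)=(O\partial)_+=(\partial O)_+$
for $O\in\cN$. This is an operator of the form $a+bD+c\Db+dD\Db$. Because
$\cN\partial^{-1}$ is an ideal of $\cN$,
\begin{equation}
\rho(O_1O_2)=\rho(O_1)*\rho(O_2),\qquad
\alpha*\beta:=(\alpha\beta\partial^{-1})_+ .
\label{star}
\end{equation}
For superfields $a,b,c$ one has
$(Da\Db b)*(Dc\Db)=-(-1)^{|b|}Dabc\Db$, where $|b|$ is the parity of $b$.
This gives $\rho(T^{-1}-1)=-FDh\Db\,\Fb$. The first flow is the
translation. From $A_2=\partial^2+2\rho(L-\partial)$ and its barred
version, the second flow is
\begin{gather}
\partial_{t_2}F=F''+2(\nb\,\ov\varrho)\la F,\qquad
\partial_{t_2}\Fb=-\Fb{}''+2\Fb\ra(\nabla\varrho),
\label{second}\\
\ov\varrho=(\nabla F)Dh\Db\,\Fb+FD\Db(\nabla\Fb)
-FD(\nabla\Fb)Fh\Db\,\Fb,\nonumber\\
\varrho=(\nb F)D\Db\,\Fb+FDh\Db(\nb\,\Fb)-FDh\Fb(\nb F)\Db\,\Fb .\nonumber
\end{gather}
Let a subscript $ij$ indicate that an operator acts only on the product of
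the $i$th and $j$th factors. Up to terms of degree five,
\begin{equation}
\partial_{t_2}F=F''+2(\nb\nabla)_{12}(D\Db)_{23}\,F\Fb F+\dots
\label{cubic}
\end{equation}

\subsection{Reductions to $N=3$ and $N=2$}

Let $\zeta$ be $\eta-\ov\eta$ or $\eta\ov\eta$. A vertical bar denotes
restriction to $\eta=\ov\eta$ in the first case and to $\eta=\ov\eta=0$ in
the second. We set
\begin{equation}
F=\zeta F_0,\qquad \Fb_0=\Fb| ,
\label{red}
\end{equation}
where $F_0$ is defined on the restricted superspace. The flows preserve
this form of $F$, because $\ov A_p$ commutes with $\zeta$. Moreover
$T=1+\zeta\,\Xi$ with $\Xi=F_0\Pi\Fb_0$, so the flows close on $F_0$ and
$\Fb_0$. They are polynomial, since $T^{-1}=1-\zeta\,\Xi$.

For $\zeta=\eta-\ov\eta$ the supercharge
$\partial_\eta+\partial_{\ov\eta}+\frac12(\eta+\ov\eta)\partial$
anticommutes with $\zeta$ and survives the reduction. We obtain a hierarchy
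on unconstrained $N=3$ superfields with
\begin{equation}
L|=\ov L|=\partial+(\nabla+\nb)\Xi-\Xi^2 .
\end{equation}
A similar quadratic term appears in the $N=3$ KdV operator of \cite{kpp}.

For $\zeta=\eta\ov\eta$ we have $T^{-1}\nb T=-\eta\,\Xi$, and hence
\begin{equation}
L|=\ov L|=\partial+F_0D\Db\partial^{-1}\Fb_0 .
\label{n2}
\end{equation}
If the $k$ rows of $F_0$ are even and its columns have grading $(n|m)$,
then \eqref{flows} becomes the $(k|n,m)$--MGNLS hierarchy of \cite{sk,ds},
in the form given in \cite{dls}.

\subsection{Flows}

Nonlocal expressions will be handled in the symbolic representation
\cite{gd,ow}. By a {\it series} we mean a formal sum of words in the
component fields, which are treated as noncommuting variables. A word of
length $n$ carries a rational function of $\partial_1,\dots,\partial_n$,
its {\it symbol}, where $\partial_i$ differentiates the $i$th letter. Local
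expressions expand into series with polynomial symbols. A substitution
whose linear part is the identity can be inverted order by order.

Put $\ov\Pi=1+\Pi$, $P=\nabla\nb\partial^{-1}$ and $\ov P=1+P$. We
introduce new superfields $f,\fb$ by
\begin{equation}
\begin{aligned}
F&=f+\ov P_{12}\Pi_{23}\,f\fb f
+\ov P_{12}\Pi_{23}\ov P_{34}\Pi_{45}\,f\fb f\fb f+\dots,\\
\Fb&=\fb+\ov\Pi_{12}P_{23}\,\fb f\fb
+\ov\Pi_{12}P_{23}\ov\Pi_{34}P_{45}\,\fb f\fb f\fb+\dots
\end{aligned}
\label{lin}
\end{equation}
This is a superspace analogue of the expansion of Rosales \cite{ro}, and
we shall see that it linearizes the hierarchy. It is invariant under the
{\it mirror map}
\begin{equation}
F\leftrightarrow\Fb,\qquad f\leftrightarrow\fb,\qquad
(\theta,\ov\theta)\leftrightarrow(\eta,\ov\eta).
\label{mirror}
\end{equation}

All the denominators in \eqref{lin}, and in the explicit formulae derived
from it below, are products of sums of the $\partial_i$. To prove an
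identity between such series, it is enough to check it on finite sums of
exponentials with positive exponents, for matrices of all sizes. We write
$z=x+y$ and represent such sums as
\[
f=\varphi(x,\theta,\ov\theta)\,\chi(y,\eta,\ov\eta),\qquad
\fb=\ov\chi(y,\eta,\ov\eta)\,\ov\varphi(x,\theta,\ov\theta).
\]
The four factors are even rectangular supermatrices. The $i$th column of
$\varphi$ and the $i$th row of $\chi$ are proportional to $e^{a_ix}$ and
$e^{a_iy}$. The $j$th column of $\ov\chi$ and the $j$th row of
$\ov\varphi$ are proportional to $e^{-b_jy}$ and $e^{-b_jx}$. Here
$a_i>0>b_j$. Inside $D,\Db$ and the pseudo--differential operators we read
$\partial$ as $\partial_x$, and inside $\nabla,\nb,P$ we read it as
$\partial_y$. On functions of $z$ this changes nothing. The actions $\la$
and $\ra$ extend to $\Pi$ on nonconstant exponentials, with
$u\ra\Pi=-\ov\Pi\la u$. Define
\[
\Omega=\Pi\la(\ov\varphi\varphi),\quad \ov\Omega=\Omega+\ov\varphi\varphi,
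\qquad
\Sigma=P\la(\chi\ov\chi),\quad \ov\Sigma=\Sigma+\chi\ov\chi .
\]
These matrices are annihilated by $D$, $\Db$, $\nabla$ and $\nb$,
respectively. The series \eqref{lin} become
\begin{equation}
F=\psi\chi,\quad \psi=\varphi(1-\ov\Sigma\Omega)^{-1},\qquad
\Fb=\ov\chi\,\ov\psi,\quad \ov\psi=(1-\ov\Omega\Sigma)^{-1}\ov\varphi .
\label{gram}
\end{equation}

We now build dressing operators of binary Darboux type \cite{ms}. For an
even matrix $S$ depending only on $y,\eta,\ov\eta$, let
\[
W_S=1+\varphi(1-S\Omega)^{-1}S\,\Pi\ov\varphi,\qquad
\widetilde W_S=1-\varphi\Pi S(1-\ov\Omega S)^{-1}\ov\varphi .
\]
From \eqref{pi} we have
$\Pi\ov\varphi\varphi\Pi=\Pi(\ov\Omega-\Omega)\Pi=\Omega\Pi-\Pi\ov\Omega$.
Multiplying out, we find
\begin{equation}
W_{S_1}\widetilde W_{S_2}
=1+\varphi(1-S_1\Omega)^{-1}(S_1-S_2)\Pi(1-\ov\Omega S_2)^{-1}\ov\varphi .
\end{equation}
Thus $\widetilde W_S=W_S^{-1}$. With $W=W_\Sigma$ and
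$\ov W=W_{\ov\Sigma}$ we obtain
\begin{gather}
T=\ov WW^{-1},\qquad \nabla W=0,\qquad \nb\,\ov W=0,\label{fact}\\
\ov W=1+\psi\ov\Sigma\Pi\ov\varphi,\quad \ov W\la\varphi=\psi,\qquad
W^{-1}=1-\varphi\Pi\Sigma\ov\psi,\quad \ov\varphi\ra W^{-1}=\ov\psi .
\nonumber
\end{gather}
The coefficients of $W$ and $\ov W$ are series in $f,\fb$, so they depend
on $x,y$ only through $z$. Equation \eqref{fact} gives
$\nabla(T^{-1}\nb T)=W\nabla\nb W^{-1}=-W(W^{-1})'$. Therefore
\begin{equation}
L=W\partial W^{-1},\qquad \ov L=\ov W\partial\ov W^{\,-1}.
\label{dress}
\end{equation}

Let $X$ be a $k\times k$ differential operator in $\partial,D,\Db$ whose
coefficients depend only on $\theta,\ov\theta$. Odd operators and odd
variations will always be multiplied by an odd constant, so that we may
treat them as even.

\medskip\noindent
{\it The substitution \eqref{lin} turns the linear flow
$\delta_Xf=X\la f$, $\delta_X\fb=-\fb\ra X$ into
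\begin{equation}
\delta_XF=(\ov WX\ov W^{\,-1})_+\la F,\qquad
\delta_X\Fb=-\Fb\ra(WXW^{-1})_+ .
\label{sym}
\end{equation}
In particular, by \eqref{dress}, the hierarchy \eqref{flows} corresponds to
$\partial_{t_p}f=\partial^pf$, $\partial_{t_p}\fb=-(-\partial)^p\fb$.}
\medskip

To see this, take $\delta_X\varphi=X\la\varphi$ and
$\delta_X\ov\varphi=-\ov\varphi\ra X$, with $\chi,\ov\chi$ fixed. Let
$\ov A=(\ov WX\ov W^{\,-1})_+$ and $\xi=\delta_X\psi-\ov A\la\psi$. The
operator
\[
\delta_X\ov W+\ov WX-\ov A\,\ov W
=\delta_X\ov W+(\ov WX\ov W^{\,-1})_-\ov W
\]
lies in $\cN$. By \eqref{proj} it is equal to
$\xi\ov\Sigma\Pi\ov\varphi$. Bringing the left--hand side to this form
uses only the Leibniz rule and \eqref{pi}, and both remain valid when the
operators act on $\varphi$. Acting on $\varphi$ gives
$\xi=\xi\ov\Sigma\Omega$, so $\xi=0$. In the same way, let
$A=(WXW^{-1})_+$ and $\ov\xi=\delta_X\ov\psi+\ov\psi\ra A$. Then
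\[
\delta_XW^{-1}-XW^{-1}+W^{-1}A=-\varphi\Pi\Sigma\ov\xi .
\]
Acting on $\ov\varphi$ from the right gives
$\ov\xi=\ov\Omega\Sigma\ov\xi$, so $\ov\xi=0$. Together with \eqref{gram}
this proves \eqref{sym}.

It follows that the mirror map preserves the hierarchy, with
$t_p\to(-1)^{p+1}t_p$. It produces a second family of flows,
$\delta_Y\fb=Y\la\fb$ and $\delta_Yf=-f\ra Y$. Here $Y$ is an $l\times l$
differential operator in $\partial,\nabla,\nb$ with coefficients depending
on $\eta,\ov\eta$. The operators $X$ form the algebra
$\End(\C^k\otimes\Lambda[\theta,\ov\theta])[\partial]$, and similarly for
$Y$. In the variables $f,\fb$ the two families act on different tensor
factors. They therefore commute, and they share only the scalar
polynomials in $\partial$. Hence {\it the flows $\delta_X,\delta_Y$ are
symmetries of the hierarchy and form the superalgebra}
\begin{equation}
\Bigl(\bigl(gl(2k|2k)\oplus gl(2l|2l)\bigr)/\C\Bigr)\otimes\C[\lambda].
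\label{alg}
\end{equation}

\noindent{\bf Remark:} the substitution \eqref{lin} descends to the
reductions \eqref{red}. Indeed, if $\chi$ is proportional to $\zeta$, then
so is $F$, and $\Sigma,\ov\Sigma$ depend on $\ov\chi$ only through
$\ov\chi|$.

\subsection{Recursion operators}

Put $w=FD\Db\,\Fb$ and $\widetilde w=\Fb\nabla\nb F$, regarded as
differential operators. For an arbitrary variation $\delta$ of the fields,
consider the linear equations
\begin{align}
\beta-\ov\beta+w*\beta-\ov\beta*w&=\delta w,&
\nabla\beta&=\nb\,\ov\beta=0,\label{beta}\\
\gamma-\ov\gamma+\widetilde w*\gamma-\ov\gamma*\widetilde w
&=\delta\widetilde w,& D\gamma&=\Db\ov\gamma=0 .\label{gamma}
\end{align}
The unknowns $\beta,\ov\beta$ have the form $a+bD+c\Db+dD\Db$. The second
line is the mirror image of the first, so in it the roles of $D,\Db$ and
$\nabla,\nb$ are exchanged. These are finite systems whose coefficients
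are polynomial in the fields and their derivatives. The equation
$\beta-\ov\beta=s$ with $\nabla\beta=\nb\,\ov\beta=0$ has the single
solution $\beta=-Ps$, $\ov\beta=-\ov Ps$, where $P$ acts on the
coefficients. By induction on the length of words, \eqref{beta} and
\eqref{gamma} have unique solutions in series linear in $\delta$.

\medskip\noindent
{\it The operator $R$ given by
\begin{equation}
\begin{aligned}
(R\delta)F&=\delta F'+\ov\beta\la F+F\ra\gamma,\\
(R\delta)\Fb&=-\delta\Fb{}'-\Fb\ra\beta-\ov\gamma\la\Fb
\end{aligned}
\label{rec}
\end{equation}
is hereditary and maps symmetries of each flow \eqref{flows} to symmetries.
It satisfies
\begin{equation}
R\,\partial_{t_p}=\partial_{t_{p+1}},\qquad
R\,\delta_X=\delta_{X\partial},\qquad R\,\delta_Y=-\delta_{Y\partial}.
\label{shift}
\end{equation}
No other operator given by series satisfies the first of these relations
for all $p\geq1$.}
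\medskip

We start from the operator
\begin{equation}
(R\delta)f=\delta f',\qquad (R\delta)\fb=-\delta\fb{}' .
\label{reclin}
\end{equation}
It has constant coefficients, so its Nijenhuis torsion vanishes, which is
the hereditary property \cite{fu}. It commutes with the linear flows and
satisfies \eqref{shift}. None of these properties depends on the choice of
variables. We therefore have to show that \eqref{lin} transforms
\eqref{reclin} into \eqref{rec}.

Consider a word of $F$ of length $n$ in which $\delta$ acts on the $i$th
letter. The operator \eqref{reclin} multiplies its symbol by
\begin{equation}
(-1)^{i+1}\partial_i=\sum_{s=1}^n\partial_s
-\sum_{s\ {\rm odd},\ s<i}(\partial_s+\partial_{s+1})
-\sum_{s\ {\rm even},\ s\geq i}(\partial_s+\partial_{s+1}).
\end{equation}
For a word of $\Fb$ the factor has the opposite sign. Hence
\[
(R\delta)F=\delta F'-I_{\rm o}-I_{\rm e},\qquad
(R\delta)\Fb=-\delta\Fb{}'+\ov I_{\rm o}+\ov I_{\rm e},
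\]
where the subscripts label the contributions of odd and even $s$.

In $I_{\rm e}$ one factor $\Pi_{s,s+1}$ is replaced by $(D\Db)_{s,s+1}$,
and $\delta$ acts on the letters $1,\dots,s$. The sum over these initial
segments is $\psi\ov\Sigma D\Db\ov\varphi=\rho(\ov W-1)$. In
$\ov I_{\rm o}$ one factor $\ov\Pi_{s,s+1}$ is replaced by
$-(\Db D)_{s,s+1}$, which is the right action of $D\Db$, and $\delta$ acts
on the letters $s+1,\dots,n$. The sum over these final segments is
$\varphi D\Db\Sigma\ov\psi=-\rho(W^{-1}-1)$. Thus
\begin{equation}
\begin{aligned}
I_{\rm e}&=\bigl(\rho(\delta\ov W)\la\varphi\bigr)
(1-\ov\Sigma\Omega)^{-1}\chi,\\
\ov I_{\rm o}&=-\ov\chi(1-\ov\Omega\Sigma)^{-1}
\bigl(\ov\varphi\ra\rho(\delta W^{-1})\bigr).
\end{aligned}
\label{sums}
\end{equation}
Let $B=-(\delta W)W^{-1}$ and $\ov B=-(\delta\ov W)\ov W^{\,-1}$. By
\eqref{fact},
\[
\delta T=TB-\ov BT,\qquad \nabla B=0,\qquad \nb\,\ov B=0 .
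\]
Applying $\rho$ and using \eqref{star}, we see that $\beta=\rho(B)$,
$\ov\beta=\rho(\ov B)$ is the solution of \eqref{beta}. Next, \eqref{proj}
gives
\begin{align*}
-\rho(\delta\ov W)&=(\ov\beta\,\ov W)_+
=\ov\beta\,\ov W-(\ov\beta\la\psi)\ov\Sigma\Pi\ov\varphi,\\
\rho(\delta W^{-1})&=(W^{-1}\beta)_+
=W^{-1}\beta+\varphi\Pi\Sigma(\ov\psi\ra\beta).
\end{align*}
The first operator maps $\varphi$ to
$(\ov\beta\la\psi)(1-\ov\Sigma\Omega)$. The second maps $\ov\varphi$ to
$(1-\ov\Omega\Sigma)(\ov\psi\ra\beta)$. So \eqref{sums} becomes
$I_{\rm e}=-\ov\beta\la F$ and $\ov I_{\rm o}=-\Fb\ra\beta$. The mirror map
gives $\ov I_{\rm e}=-\ov\gamma\la\Fb$ and $I_{\rm o}=-F\ra\gamma$, and
\eqref{rec} follows.

It remains to prove uniqueness. Let $E$ be the difference of two operators
satisfying the first relation \eqref{shift}, written in the variables
$f,\fb$. Fix a word, and let $E_i$ be its symbol in $E\delta$ when $\delta$
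acts on the $i$th letter. Put $\epsilon_i=1$ if this letter is a component
of $f$, and $\epsilon_i=-1$ otherwise. The condition $E\partial_{t_p}=0$
reads
\[
\sum_i\epsilon_i(\epsilon_i\partial_i)^pE_i=0,\qquad p\geq1 .
\]
The Vandermonde determinant of this system is a nonzero polynomial, so
$E=0$.

By the Remark in Section 2.3, $R$ descends to the $N=3$ and $N=2$
hierarchies, and the same arguments show that it is hereditary and unique
there. For the operator \eqref{n2}, with the subscript $0$ omitted,
\eqref{proj} gives the identities \cite{dls}
\[
A_{p+1}=LA_p+F\Pi(\partial_{t_p}\Fb)+\rho((L^p)_-)
=A_pL-(\partial_{t_p}F)\Pi\Fb+\rho((L^p)_-).
\]
We apply them to $F$ and $\Fb$, apply $\rho$ to
$\partial_{t_p}L=[L,(L^p)_-]$, and use uniqueness. The $N=2$ operator is
then found to be
\begin{equation}
\begin{gathered}
(R\delta)F=\delta F'+\beta\la F+F\bigl(\Pi\la\delta(\Fb F)\bigr),\\
(R\delta)\Fb=-\delta\Fb{}'-\Fb\ra\beta+\bigl(\delta(\Fb F)\ra\Pi\bigr)\Fb,
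\qquad \beta'+w*\beta-\beta*w=\delta w .
\end{gathered}
\label{rec2}
\end{equation}
The recursion relations of \cite{ds,dls} become series when the ordered
exponential of $F\Fb$ entering them is expanded in the fields. By
uniqueness they describe this same hereditary operator.

\subsection{Supersymmetry and locality}

We now consider general systems in components. Let $q$ and $r$ take values
in finite--dimensional superspaces $U$ and $\ov U$. Their components are
noncommuting variables, which stand for $k\times l$ and $l\times k$
matrices of unspecified sizes. Accordingly, the variation of $q$ is a
series in the words $qr\cdots rq$, and that of $r$ is a series in the words
$rq\cdots qr$. In this subsection a flow is called local if all its symbols
are polynomials. Infinitely many terms are allowed, and no homogeneity is
assumed. A {\it system of NLS type} is an even local flow
\begin{equation}
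q_t=q''+C(q,r,q)+\dots,\qquad r_t=-r''+\ov C(r,q,r)+\dots,
\label{nls}
\end{equation}
where $C$ and $\ov C$ are the cubic terms.

We write symbols in terms of exponents, with $q=ue^{az}$ and $r=ve^{-bz}$.
Then $C(a_1,b,a_2)$ is a trilinear map $U\times\ov U\times U\to U$
depending polynomially on $a_1,b,a_2$. Let $\K=\C(\lambda)$. We call
\eqref{nls} {\it nondegenerate} if its cubic term at equal exponents is a
supermatrix product. This means that there are nonzero superspaces
$V,\widetilde V$ over $\K$ and even isomorphisms
$U\otimes\K\cong\Hom(\widetilde V,V)$,
$\ov U\otimes\K\cong\Hom(V,\widetilde V)$ under which
\begin{equation}
C(\lambda,\lambda,\lambda)(u_1,v,u_2)=u_1vu_2 .
\label{nondeg}
\end{equation}
The description of cubic terms by triple products goes back to
\cite{fk,sv}.

The flow \eqref{second} is nondegenerate. At equal exponents
$\partial_1+\partial_2=\partial_2+\partial_3=0$, so the operators
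$(\nb\nabla)_{12}$ and $(D\Db)_{23}$ in \eqref{cubic} reduce to Berezin
integrals. These are nondegenerate pairings, and \eqref{nondeg} holds with
$V=\Lambda[\theta,\ov\theta]\otimes\K$ and
$\widetilde V=\Lambda[\eta,\ov\eta]\otimes\K$. The hierarchy \eqref{flows}
therefore attains the following bound.

\medskip\noindent
{\it Suppose that a nondegenerate system \eqref{nls} has an even local
symmetry with linear part $(\partial^pq,\,-(-\partial)^pr)$ for one value
$p\geq3$. If it has odd local symmetries $Q_1,\dots,Q_N$ with
$\{Q_i,Q_j\}=2\delta_{ij}\partial$, then $N\leq4$. If $\widetilde V$ is
purely even, then $N\leq2$.}
\medskip

The proof has four steps. The first is an analysis of resonances in the
spirit of \cite{zs}. In the first step and in the first formula of the
second, the amplitudes $u,v$ are made even by Grassmann coefficients.
Removing these coefficients turns commutators into supercommutators.

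\medskip\noindent{\bf Step 1: residues.}
For a word $qr\cdots q$ put
$\Delta_j=\sum a_i^j-\sum b_i^j-(\sum a_i-\sum b_i)^j$. The polynomial
$\Delta_2$ is nonzero for every word of length at least three, and so is
its analogue for the words $rq\cdots r$. Hence \eqref{nls} is linearized,
order by order, by a substitution
\[
q=f+\Phi_3+\Phi_5+\dots,\qquad r=\fb+\ov\Phi_3+\dots
\]
For the same reason every symmetry becomes linear in $f,\fb$. Let $C_j$ be
the cubic term in the equation for $q$ of the flow of order $j\in\{2,p\}$.
Comparing terms of degree three and five, we get $\Delta_j\Phi_3=C_j$ and
\begin{equation}
\Delta_j\Phi_5=C_j(\Phi_3,\cdot,\cdot)+C_j(\cdot,\ov\Phi_3,\cdot)
+C_j(\cdot,\cdot,\Phi_3)+\text{polynomial}.
\label{five}
\end{equation}
For three letters $\Delta_2=-2(a_1-b)(a_2-b)$. Thus $\Phi_3$, and likewise
$\ov\Phi_3$, has only simple poles, located where neighbouring exponents
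coincide. The two residues of $\Phi_3$ are the operators on $U\otimes\K$
\begin{equation}
\mu_a(u,v)=\frac{C(a,a,\lambda)(u,v,\cdot)}{2(a-\lambda)},\qquad
\widetilde\mu_a(v,u)=\frac{C(\lambda,a,a)(\cdot,v,u)}{2(a-\lambda)},
\qquad a\in\C .
\label{mu}
\end{equation}
Put $\omega(a)=j(a^{j-1}-\lambda^{j-1})$. Taking limits in
$\Delta_j\Phi_3=C_j$ gives $C_j(a,a,\lambda)=\omega(a)\mu_a$ and
$C_j(\lambda,a,a)=\omega(a)\widetilde\mu_a$.

We evaluate \eqref{five} on the amplitudes $(u_1,v_1,u_2,v_2,\cdot)$ at the
exponents $(a_1,a_1-\varepsilon,a_2,a_2-\varepsilon,\lambda)$. As
$\varepsilon\to0$ we have
$\Phi_3(u_1,v_1,u_2)=\hat u/\varepsilon+O(1)$ and
$\ov\Phi_3(v_1,u_2,v_2)=\hat v/\varepsilon+O(1)$. The vectors
$\hat u,\hat v$ do not depend on $\lambda$ and are regular for
$a_1\neq a_2$. Also
$\Delta_j=\varepsilon(\omega(a_1)+\omega(a_2))+O(\varepsilon^2)$. Therefore
\begin{equation}
\lim_{\varepsilon\to0}\varepsilon^2\Phi_5
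=\frac{\omega(a_2)K_1+\omega(a_1)K_2}{\omega(a_1)+\omega(a_2)},
\label{limit}
\end{equation}
where $K_1=\mu_{a_2}(\hat u,v_2)$ and
$K_2=\mu_{a_1}(u_1,\hat v)+\mu_{a_1}(u_1,v_1)\mu_{a_2}(u_2,v_2)$. Neither
the left--hand side nor $K_1,K_2$ depend on $j$. The rational function
$\omega(a_1)/\omega(a_2)$, however, is different for $j=2$ and $j=p$. It
follows that $K_1=K_2$, that is,
\begin{equation}
\mu_{a_1}(u_1,v_1)\,\mu_{a_2}(u_2,v_2)
=\mu_{a_2}(\hat u,v_2)-\mu_{a_1}(u_1,\hat v),\qquad a_1\neq a_2 .
\label{aybe}
\end{equation}
This is a relation of associative Yang--Baxter type \cite{po}.

We next use the amplitudes $(u_1,v_1,\cdot,v_2,u_2)$ at the exponents
$(a_1,a_1-\varepsilon,\lambda,a_2-\varepsilon,a_2)$. The middle term of
\eqref{five} is now regular. Equation \eqref{limit} holds with
$K_1=\widetilde\mu_{a_2}\mu_{a_1}$ and
$K_2=\mu_{a_1}\widetilde\mu_{a_2}$. By the same argument, every $\mu$
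supercommutes with every $\widetilde\mu$.

\medskip\noindent{\bf Step 2: splitting of the supercharges.}
Let $Q(a)$ and $\ov Q(b)$ be the symbols of the linear part of a local
symmetry. Its cubic term is polynomial, and hence so is
\[
Q(a_1-b+a_2)\Phi_3-\Phi_3(Q(a_1)\cdot,\cdot,\cdot)
-\Phi_3(\cdot,\ov Q(b)\cdot,\cdot)-\Phi_3(\cdot,\cdot,Q(a_2)\cdot).
\]
The residue at $a_1=b=a$, with $a_2=\lambda$, gives
\begin{equation}
[Q(\lambda),\mu_a(u,v)]=\mu_a(Q(a)u,v)+\mu_a(u,\ov Q(a)v).
\label{norm}
\end{equation}
From now on $Q_i$ denotes the odd matrix $Q_i(\lambda)$. After multiplying
these matrices by $\sqrt{-1}$ if necessary, we have
$\{Q_i,Q_j\}=2\lambda\delta_{ij}$.

The numerator of $\mu_a$ is polynomial in $a$, so its value at $a=\lambda$
lies in the $\K$--span of the operators $\mu$. By \eqref{nondeg} this span
contains $\End V$. Similarly the span of the $\widetilde\mu$ contains
$\End\widetilde V^*$. These two algebras are supercommutants of one another
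in $\End(V\otimes\widetilde V^*)$. By Step 1 the two spans are therefore
exactly $\End V$ and $\End\widetilde V^*$.

By \eqref{norm}, $Q_i$ induces a superderivation of $\End V$, and every
such superderivation is inner. Hence $Q_i=G_i+\widetilde G_i$ with odd
$G_i\in\End V$ and $\widetilde G_i\in\End\widetilde V^*$. The two algebras
intersect in the scalars, so
\begin{equation}
\{G_i,G_j\}=2g_{ij},\qquad
\{\widetilde G_i,\widetilde G_j\}=2\widetilde g_{ij},\qquad
g_{ij}+\widetilde g_{ij}=\lambda\delta_{ij},
\label{split}
\end{equation}
with $g_{ij},\widetilde g_{ij}\in\K$.

\medskip\noindent{\bf Step 3: growth in $\lambda$.}
Let $\deg$ denote the leading exponent at $\lambda=\infty$. It is defined
on $\C((\lambda^{-1}))$ and on its algebraic closure. Put
$\mathcal O=\C[[\lambda^{-1}]]$, and let $\mathcal H$ be the
$\mathcal O$--algebra generated by all the $\mu_a(u,v)$. By \eqref{norm} it
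is stable under supercommutators with the $G_i$.

The degrees of the entries of the $\mu_a(u,v)$, in a basis of $U$, have a
common upper bound. By \eqref{aybe}, a product
$\mu_{a_1}\cdots\mu_{a_n}$ with distinct $a_i$ is a $\C$--linear
combination of such operators and obeys the same bound. The coefficients of
its expansion at $\lambda=\infty$ are polynomial in the $a_i$, so the bound
persists when some of the $a_i$ coincide. It thus holds on all of
$\mathcal H$, and in particular for all powers of a given element.
Consequently
\begin{equation}
\text{every eigenvalue of an element of }\mathcal H\text{ has }\deg\leq0 .
\label{eig}
\end{equation}

On the other hand,
\begin{equation}
\text{there is an even }\mu\in\mathcal H\text{ with }\deg\str_V\mu\geq-1 .
\label{trace}
\end{equation}
To prove this, choose homogeneous $u\in U$ and $v\in\ov U$ with
$\str_V(uv)\neq0$. The function
$\tau(a)=\str_VC(a,a,\lambda)(u,v,\cdot)$ belongs to $\K[a]$ and is nonzero
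at $a=\lambda$. So $\tau(a)\neq0$ for some $a\in\C$. For this $a$ it is a
signed sum of eigenvalues of a matrix polynomial in $\lambda$. It is
therefore integral over $\C[\lambda]$, and being rational it is a
polynomial. Now \eqref{trace} follows from \eqref{mu}.

\medskip\noindent{\bf Step 4: the bound.}
We claim that every minor of $g$ has degree at most two. A symmetric matrix
over $\C((\lambda^{-1}))$ can be diagonalized by a congruence in
$GL_N(\mathcal O)$. The corresponding combinations of the $G_i$ still
preserve $\mathcal H$. By the Cauchy--Binet formula it is enough to prove
the claim for the diagonal matrix.

Let, then, $G_1,\dots,G_s$ anticommute, with $G_i^2=g_i\neq0$, and put
$d=\deg(g_1\cdots g_s)$. With $\mu$ as in \eqref{trace}, define
\[
\nu=[G_1,[G_2,\dots[G_s,\mu\}\dots\}\}\in\mathcal H,\qquad
Z=G_1\cdots G_s\,\nu .
\]
The superderivations $[G_i,\cdot\,\}$ anticommute and square to zero, so
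$\nu$ supercommutes with each $G_i$. Hence $Z$ is even and
$Z^2=\pm g_1\cdots g_s\,\nu^2$. By \eqref{eig} the eigenvalues of $Z$ have
degree at most $d/2$, and so $\deg\str_VZ\leq d/2$. Moving the
supercommutators from $\mu$ to $G_1\cdots G_s$ under the supertrace, we
also have
\[
\str_VZ=\pm2^sg_1\cdots g_s\,\str_V\mu .
\]
By \eqref{trace} this has degree at least $d-1$. Thus $d-1\leq d/2$, that
is, $d\leq2$, as claimed.

Reversing all words exchanges $\mu$ and $\widetilde\mu$, so the minors of
$\widetilde g$ have degree at most two as well. By \eqref{split},
$\lambda^N=\det(g+\widetilde g)$. This determinant is a signed sum of
products of a minor of $g$ and the complementary minor of $\widetilde g$.
Hence $N\leq4$. If $\widetilde V$ is purely even, then $\widetilde G_i=0$
and $N=\deg\det g\leq2$. This completes the proof.

\medskip\noindent{\bf Remark:} neither hypothesis can be dropped. The
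ordinary matrix NLS hierarchy with superfields as entries has any number of
supersymmetries, but it is degenerate. The system
$F_t=F''+F\bigl(D_1\cdots D_N(\Fb F)\bigr)$, $\Fb_t=-\Fb{}''$, where the
$D_i$ are the covariant derivatives of $N$--extended superspace, is
nondegenerate and supersymmetric for every even $N$. By the bound, it has
no local higher flow of the stated form when $N>2$.

For the $N=2$ $(k|n,0)$--MGNLS hierarchies the space $\widetilde V$ is
one--dimensional and even. Their supersymmetry therefore cannot be enlarged
to $N=3$ by any flow that is local and defined for all $k$ and $n$. This
applies in particular to the additional odd flows observed in \cite{ds}.

\section{Conclusion}

The unconstrained matrix GNLS hierarchies extend from $N=2$ to $N=3$ and
$N=4$. The extension is defined by the Lax operators \eqref{lax}. It has
the local commuting flows \eqref{flows}, the symmetry superalgebra
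\eqref{alg} and the hereditary recursion operator \eqref{rec}, whose
reduction \eqref{rec2} is the operator of \cite{ds,dls}. No nondegenerate
system of NLS type with a local higher flow, defined for matrices of all
sizes, has more local supersymmetry.

Some questions remain. The bound of Section 2.5 uses the independence of
different words, so it says nothing about exceptional symmetries at a fixed
small matrix size. Do such exceptions exist, for instance at $k=l=1$? The
nonlocal symmetries and the recursion operator were treated here as formal
series, and their analytic meaning for given boundary conditions has not
been examined. Nor have we factorized \eqref{rec} into Hamiltonian
operators. It would be interesting to know whether the hierarchy has a
Poisson structure related to the large $N=4$ superconformal algebra, a
problem recalled in \cite{gr}.

\end{document}
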